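\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\vac}{\mathbf{1}}

\begin{document}
\centerline{\Large\bf Zhu's relations and strong generation}

\vspace{0.8cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\smallskip

We construct holomorphic vertex operator algebras of arbitrarily large central
charge $c$ for which the conformal vector vanishes in Zhu's algebra by a
relation of bounded weight, while exponentially many strong generators are
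needed in every weight from $3$ to $c/16$. As a consequence, rationality does
not imply strong finite generation for vertex operator algebras in rigid
symmetric monoidal categories of characteristic zero. The question for ordinary
vertex operator algebras is not settled here.

\section{Introduction}

A central conjecture in the representation theory of vertex operator algebras
says that a rational vertex operator algebra $V$ is $C_2$-cofinite, and hence
regular [Z], [DLM1], [ABD]. Dong and Yu [DY] obtained this conclusion from the
complete reducibility of all $\Z$-graded weak modules. Two large cases of the
conjecture itself were settled recently. Dong, Ren, Xu and Zhu [DRXZ] proved it
for simple unitary $V$. Dong, Gao, Ren and Zhu [DGRZ] proved it for simple $V$
of CFT type with finitely many strong generators (see also [GK]). As noted in
[DGRZ], the remaining question is whether rationality implies strong finite
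generation.

There is an obvious line of attack. If $V$ is rational, then Zhu's algebra
$A(V)$ is finite dimensional, so there is a relation
\begin{equation}\label{rel}
p(\omega)=\sum_i a^i\circ b^i
\end{equation}
with $p$ a nonzero polynomial, evaluated using Zhu's product. Dong and Zhang
[DZ] deduced from such a relation that $V$ is finitely generated. One may hope
that a finer analysis of (\ref{rel}) yields strong generators, with weights
bounded in terms of $p$ and the weights of the $a^i$ and $b^i$. The examples
that first come to mind support this hope. For instance, the tensor powers of a
holomorphic lattice vertex operator algebra all satisfy a relation of the same
weight, and they are all strongly generated in the same weights.

We show that no such bound exists, even for $p(x)=x$. There are a constant $K$
and holomorphic lattice vertex operator algebras $V^N$ of central charge $8N$
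with the following properties. Each $V^N$ is generated in weights at most $3$.
Every vector of weight $n>0$ is a sum of circle products of weight at most
$n+K$. Yet $V^N$ needs at least $128^mN$ strong generators of weight $m$ for
$3\le m\le N/2$, and the algebras $V^N/C_2(V^N)$ are not generated in bounded
weight even as Poisson algebras. In the limit we obtain a rational vertex
operator algebra in a rigid symmetric monoidal category which is not strongly
generated by finitely many weight spaces.

This falls short of the conjecture, which we neither prove nor disprove. Each
$V^N$ is regular, and the weight spaces of the limit are dualizable objects but
are not finite dimensional vector spaces. What the result shows is that the
question of [DGRZ] cannot be answered affirmatively from the Jacobi identity,
duality and complete reducibility alone. A proof must use the finite
dimensionality of the weight spaces in some further way.

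The construction glues $N$ copies of the root lattice $D_8$ around a circle.
The glue is local, which makes Zhu's relations local, but it produces long
strings that cannot be cut without raising the weight. The gluing method is
classical [CS], and our glue code is the stabilizer of the one-dimensional
cluster state of Briegel and Raussendorf [BR]. The idea of using a periodic
unimodular lattice was suggested by the example of Hambleton and Teichner [HT].
The link between strong generators and indecomposable lattice vectors is due to
Karel and Li [KL]. Zhu's algebra and the $C_2$-algebra of a lattice theory were
compared by Gaberdiel and Gannon [GG].

In Section 2 we recall the definitions and keep track of weights in Zhu's
identities. In Section 3 we construct the lattices and prove two lemmas about
them. The main theorem and its categorical consequence are proved in Section 4.

\section{Preliminary}

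In this section $V=\oplus_{n\ge0}V_n$ is a vertex operator algebra with
$V_0=\C\vac$. We write $V_+=\oplus_{n>0}V_n$ and
$V_{\le n}=\oplus_{j\le n}V_j$. Weak and admissible modules, rationality and
regularity are as in [DLM1], [DY]. A rational $V$ is \emph{holomorphic} if $V$
is its only irreducible module.

\begin{definition}
A set $S\subset V_+$ of homogeneous vectors \emph{strongly generates} $V$ if the
vectors $a^1_{-n_1}\cdots a^k_{-n_k}\vac$ with $a^i\in S$ and $n_i\ge1$ span $V$.
Let $C_1(V)$ be the span of the vectors $u_{-1}v$ and $L(-1)u$ for $u,v\in V_+$,
and let $C_2(V)$ be the span of the vectors $u_{-2}v$ for $u,v\in V$.
\end{definition}

A strong generating set spans $V_+$ modulo $C_1(V)$. So it contains at least
$\dim (V/C_1(V))_m$ vectors of each weight $m>0$. The quotient $V/C_2(V)$ is a
Poisson algebra, with product and bracket induced by $u_{-1}v$ and $u_0v$ [Z].

For homogeneous $a$, Zhu's products are
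\[
a*b=\Res_z\frac{(1+z)^{\wt a}}{z}Y(a,z)b,\qquad
a\circ b=\Res_z\frac{(1+z)^{\wt a}}{z^2}Y(a,z)b.
\]
The circle products span a subspace $O(V)$, and $A(V)=V/O(V)$.

\begin{definition}
Let $O^n(V)$ be the span of the vectors $a\circ b$ with $a,b$ homogeneous and
$\wt a+\wt b+1\le n$.
\end{definition}

Note that $O^n(V)$ can be much smaller than $O(V)\cap V_{\le n}$, since the terms
of highest weight in a sum of circle products may cancel. The next lemma records
the weights in three identities of [Z].

\begin{lemma}\label{zhu}
Let $a,b\in V$ be homogeneous and $h\in V_1$.

(1) For $0\le k\le l$ we have
$\Res_z(1+z)^{\wt a+k}z^{-2-l}Y(a,z)b\in O^{\wt a+\wt b+1+l}(V)$.

(2) $a*O^n(V)\subset O^{n+\wt a}(V)$.

(3) $a*h-h_{-1}a\in O^{\wt a+1}(V)$.
\end{lemma}

\begin{proof}
(1) Expanding $(1+z)^k$, we may assume that $k=0$. Call the residue $r_l(a,b)$.
Then $r_0(a,b)=a\circ b$, and integration by parts gives
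\[
r_l(L(-1)a,b)=(l+2)\,r_{l+1}(a,b)+(l+1-\wt a)\,r_l(a,b).
\]
The assertion follows by induction on $l$.

(2) For homogeneous $u$, the commutator formula shows that
$a*(b\circ u)-b\circ(a*u)$ equals
\[
\sum_{i,j\ge0}(-1)^j\binom{\wt a}{i}
\Res_z\frac{(1+z)^{\wt(a_{i+j}b)+j+1}}{z^{2+j+1}}\,Y(a_{i+j}b,z)u.
\]
By (1), every term lies in $O^{\wt a+\wt b+\wt u+1}(V)$. So does $b\circ(a*u)$.

(3) For homogeneous $v\in V_{\le\wt a}$ we have
$L(-1)v+L(0)v=v\circ\vac\in O^{\wt a+1}(V)$. Apply this to the skew symmetry
$Y(a,z)h=e^{zL(-1)}Y(h,-z)a$. The coefficients of the nonpositive powers of $z$
in $Y(a,z)h$ then agree modulo $O^{\wt a+1}(V)$ with those in
\[
\sum_j(-z)^{-j-1}(1+z)^{j-\wt a}\,h_ja.
\]
Hence $a*h\equiv\sum_j(-1)^{j+1}\Res_z z^{-j-2}(1+z)^j\,h_ja=h_{-1}a$.
\end{proof}

Put $o_m(a)=a_{\wt a-1+m}$, which lowers degrees by $m$, and $o(a)=o_0(a)$. On
any admissible module the Jacobi identity gives (see [DRXZ, Lemma 4.1])
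\begin{equation}\label{zero}
o(a\circ b)=\sum_{m>0}m\,\bigl(o_{-m}(a)\,o_m(b)-o_{-m}(b)\,o_m(a)\bigr).
\end{equation}

We also need some standard facts about the vertex operator algebra
$V_L=\oplus_{\alpha\in L}M(1)\otimes e^\alpha$ of a positive definite even
lattice $L$ [B], [FLM]. A vector of $M(1)\otimes e^\alpha$ is said to have
\emph{charge} $\alpha$. These vectors have weight at least $(\alpha,\alpha)/2$,
and only the multiples of $e^\alpha$ attain this weight. The algebra $V_L$ is
generated by $(V_L)_1$ and the $e^{\pm\beta}$, where $\beta$ runs through any
generating set of $L$. It has a nondegenerate invariant bilinear form. An
isometric embedding $W\to L$ induces a weight preserving embedding of vertex
algebras $V_W\to V_L$, which extends the given map on the vectors $h(-1)\vac$.

\begin{theorem}[{[D], [DLM1], [Z]}]\label{lattice}
The vertex operator algebra $V_L$ is regular, and its irreducible modules are the
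$V_{\lambda+L}$ for $\lambda+L\in L^*/L$. The algebra $A(V_L)$ is semisimple. Its
simple modules are the top levels of the $V_{\lambda+L}$, on which $v$ acts as
$o(v)$.
\end{theorem}

The top level of $V_{\lambda+L}$ is spanned by the $e^\mu$ with $\mu$ of minimal
norm in $\lambda+L$.

\section{Chain lattices}

Let $D=\{u\in\Z^8\mid \sum u_j\in2\Z\}$ be the root lattice of type $D_8$. Then
$D^*=\Z^8\cup(\Z+\frac12)^8$. Put
\[
s=(\tfrac12,\tfrac12,\dots,\tfrac12),\qquad
t=(-\tfrac12,\tfrac12,\dots,\tfrac12),
\]
so that $(s,s)=(t,t)=2$ and $(s,t)=\frac32$. Every vector of $D^*$ is congruent
modulo $D$ to $xs+yt$ for a unique pair $(x,y)\in(\Z/2\Z)^2$, which we call its
\emph{class}. The class $(1,1)$ has minimal norm $1$. Each of the classes $(1,0)$
and $(0,1)$ has minimal norm $2$, attained by $128$ vectors, all of which lie in
$\{\pm\frac12\}^8$.

Fix an even integer $N\ge36$ and consider the orthogonal sum
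$\oplus_{i\in\Z/N\Z}\R^8$. We call the indices $i$ \emph{sites}. Let $s^{(i)}$ and
$t^{(i)}$ be the copies of $s$ and $t$ at the site $i$, and put
\[
g_i=s^{(i-1)}+t^{(i)}+s^{(i+1)}.
\]
Define $L_N$ to be the lattice generated by $D^N$ and all the $g_i$. For
$\lambda=(\lambda_i)\in(D^*)^N$ we write $(x_i,y_i)$ for the class of
$\lambda_i$. Then $(\lambda,g_i)\in\Z$ if and only if
\begin{equation}\label{check}
x_i=y_{i-1}+y_{i+1}.
\end{equation}

\begin{lemma}\label{unimodular}
The lattice $L_N$ is even and unimodular. It consists of the
$\lambda\in(D^*)^N$ which satisfy (\ref{check}) for all $i$. In particular, the
coset $\lambda+D^N$ of $\lambda\in L_N$ is determined by the $y_i$.
\end{lemma}

\begin{proof}
The solutions of (\ref{check}) form $L_N^*$. Each $g_i$ is a solution and has
norm $6$, so $L_N$ is even. If $\lambda$ is any solution, then
$\lambda-\sum_iy_ig_i\in D^N$. Thus $L_N^*=L_N$.
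\end{proof}

Let $W\subset\oplus_{|i|\le17}\R^8$ be the lattice generated by the copies of $D$
at the sites $|i|\le17$ and the vectors $g_i$ with $|i|\le16$. This even lattice
of rank $280$ does not depend on $N$. It embeds in $L_N$ with its central site
placed at any prescribed site of $\Z/N\Z$.

\begin{lemma}\label{window}
If $\lambda\in W^*$ has minimal norm in $\lambda+W$, then $\lambda_0=0$.
\end{lemma}

\begin{proof}
The vector $\lambda$ satisfies (\ref{check}) for $|i|\le16$. Hence
$\lambda-\sum_{|i|\le16}y_ig_i$ has class $(0,0)$ at all sites other than
$\pm16$ and $\pm17$. Every class has minimal norm at most $2$, so
$(\lambda,\lambda)\le8$. In particular, at most eight of the $\lambda_i$ are
nonzero.

Suppose that $\lambda_0\ne0$. Then $\lambda$ vanishes on one of the eight pairs
of sites $\{1,2\},\dots,\{15,16\}$, say on $\{r,r+1\}$. Likewise it vanishes on
a pair $\{-l-1,-l\}$ with $1\le l\le15$. Equation (\ref{check}) at $r$ and at
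$-l$ gives $y_{r-1}=y_{-l+1}=0$. Let $\mu$ agree with $\lambda$ at the sites
$-l<i<r$ and be zero elsewhere. Then $\mu-\sum_{-l<i<r}y_ig_i$ has class $(0,0)$
at every site, so $\mu\in W$. Since $\mu\ne0$, the vector $\lambda-\mu$ is
shorter than $\lambda$, which is impossible.
\end{proof}

We now define the strings. Let $3\le m\le N/2$ and $n=m-2$. Let $\Phi_m$ be the
set of vectors of minimal norm in the coset
\[
g_1+g_3+\cdots+g_{2n-1}+D^N
=s^{(0)}+t^{(1)}+t^{(3)}+\cdots+t^{(2n-1)}+s^{(2n)}+D^N.
\]
An element of $\Phi_m$ has a component in $\{\pm\frac12\}^8$ at each of the $m$
sites $0,1,3,\dots,2n-1,2n$. It is zero at the other sites, which we call
\emph{empty}. So $\Phi_m$ consists of $128^m$ vectors of norm $2m$. As
$N\ge2n+4$, the sites $-2,-1,2n+1,2n+2$ are empty, and the $N$ cyclic translates
of $\Phi_m$ are pairwise disjoint.

\begin{lemma}\label{string}
Let $\alpha\in\Phi_m$ and $\alpha=\beta+\gamma$ with $\beta,\gamma\in L_N$. If
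$(\beta,\gamma)\ge-1$, then $\beta$ or $\gamma$ lies in $\alpha+D^N$.
\end{lemma}

\begin{proof}
Put $d_i=-(\beta_i,\gamma_i)$, so that $\sum_id_i\le1$. At an empty site we have
$d_i=(\beta_i,\beta_i)$. At any other site, one of $\beta_i,\gamma_i$ is a vector
$u\in\Z^8$, and $d_i=\sum_ju_j(u_j\pm\frac12)$. In both cases $d_i\ge0$, with
equality only if $\beta_i\in\{0,\alpha_i\}$. Let $(x_i,y_i)$ be the class of
$\beta_i$.

Claim. $x_j=y_j=0$ at every empty site $j$.

Otherwise $d_j\le1$ forces $x_j=y_j=1$ and $d_j=1$. Then
$\beta_i\in\{0,\alpha_i\}$ for all $i\ne j$. Hence $y_i=0$ for even $i\ne j$, and
$x_i=0$ for odd $i\ne j$. If $j$ is odd, (\ref{check}) gives $x_j=0$. If $j$ is
even, it gives $x_{j+1}=1$. Both are false, and the claim follows.

Now (\ref{check}) at the sites $-1$ and $2n+1$ gives $y_0=y_{2n}=0$. At the sites
$2,4,\dots,2n-2$ it gives $y_1=y_3=\cdots=y_{2n-1}$. By Lemma \ref{unimodular},
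$\beta\in\alpha+D^N$ if this common value is $1$. If it is $0$, then
$\beta\in D^N$ and $\gamma\in\alpha+D^N$.
\end{proof}

\section{Main Theorem}

Write $V^N=V_{L_N}$. We first show that Zhu's relations for $V^N$ are bounded
independently of $N$.

\begin{proposition}\label{bounded}
There is a constant $K_0\ge1$ such that $V^N_n\subset O^{n+K_0}(V^N)$ for all
$n\ge1$ and all even $N\ge36$.
\end{proposition}

\begin{proof}
Let $h$ lie in the copy of $\C^8$ at the central site of $W$. The zero mode of
$h(-1)\vac$ acts on $e^\lambda$ as the scalar $(h,\lambda_0)$. By Lemma
\ref{window} and Theorem \ref{lattice}, it vanishes on every simple module of the
semisimple algebra $A(V_W)$. So $h(-1)\vac\in O(V_W)$. Choose $K_0\ge1$ such that
$O^{K_0}(V_W)$ contains this eight dimensional space of vectors.

Let $V=V^N$. Embedding $V_W$ in $V$ around each site in turn, we get
$h(-1)\vac\in O^{K_0}(V)$ for all $h\in\C\otimes L_N$. For homogeneous $u\in V$,
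parts (2) and (3) of Lemma \ref{zhu} now give
\begin{equation}\label{h1}
h(-1)u\in O^{\wt u+K_0}(V).
\end{equation}
Part (1) gives $h(-k-1)u+h(-k)u\in O^{\wt u+k+1}(V)$ for $k\ge1$. Therefore every
vector $h(-k)u$ of weight $n$ with $k\ge1$ lies in $O^{n+K_0}(V)$.

The space $V_n$ is spanned by these vectors and the $e^\alpha$ with
$(\alpha,\alpha)=2n$. For the latter we have
$ne^\alpha=e^\alpha\circ\vac-\alpha(-1)e^\alpha$, which lies in $O^{n+K_0}(V)$ by
(\ref{h1}).
\end{proof}

\begin{theorem}\label{main}
There is a constant $K$ such that for every even $N\ge36$ the holomorphic vertex
operator algebra $V=V^N$, of central charge $8N$, has the following properties.

(1) $V$ is generated by $V_{\le3}$.

(2) $\omega\in O^K(V)$, and $V_n\subset O^{n+K}(V)$ for all $n\ge1$.

(3) $\dim(V/C_1(V))_m\ge128^mN$ for $3\le m\le N/2$.

(4) For $3\le m\le N/2$, the Poisson algebra $V/C_2(V)$ is not generated by its
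elements of weight less than $m$.
\end{theorem}

\begin{proof}
By Lemma \ref{unimodular} and Theorem \ref{lattice}, $V$ is holomorphic. The
lattice $L_N$ is generated by vectors of norm $2$ and $6$, which gives (1).
Proposition \ref{bounded} gives (2) with $K=K_0+2$.

For (3) and (4), let $\alpha\in\Phi_m$. Suppose that $u,v$ are homogeneous, of
charges $\beta,\gamma$, and that $u_kv$ is a nonzero multiple of $e^\alpha$ for
some $k\le0$. Then $\beta+\gamma=\alpha$ and
\[
m-(\beta,\gamma)=\tfrac12(\beta,\beta)+\tfrac12(\gamma,\gamma)
\le\wt u+\wt v=m+k+1.
\]
So $(\beta,\gamma)\ge-1$. By Lemma \ref{string}, one of $u,v$ has its charge in
$\alpha+D^N$. This vector has weight at least $m$, with equality only if it is a
multiple of $e^{\alpha'}$ for some $\alpha'\in\Phi_m$.

If $k=-1$, the other vector must have weight $0$. Thus no product $u_{-1}v$ with
$u,v\in V_+$ has a component along $e^\alpha$. Neither does any $L(-1)u$, as there
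is no nonzero vector of charge $\alpha$ and weight $m-1$. The same holds for the
cyclic translates of $\Phi_m$. We obtain $128^mN$ vectors $e^\alpha$ which are
linearly independent modulo $C_1(V)$, and (3) follows.

Let $U$ be the sum of all the subspaces of $V$ of fixed charge and weight, other
than the lines $\C e^\alpha$ with $\alpha\in\Phi_m$. If the vectors $u,v$ above
both lie in $U$, then one of them has weight at least $m+1$. So $k=0$ and the
other is a multiple of $\vac$, whence $u_kv=0$, contrary to our assumption.
Therefore $U$ is closed under the products $u_kv$ with $k\le0$. It contains
$V_{\le m-1}$, and it contains $C_2(V)\subset C_1(V)$ by the previous paragraph.
Hence $U/C_2(V)$ is a proper Poisson subalgebra containing all elements of weight
less than $m$. This proves (4).
\end{proof}

We now pass to the limit. Fix a nonprincipal ultrafilter on the set of even
$N\ge36$. Let $\mathcal C$ be the corresponding ultrapower of the category of
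finite dimensional complex vector spaces. Its objects are sequences of finite
dimensional spaces. Its morphisms are sequences of linear maps, two sequences
being identified if they agree on a set in the ultrafilter. Kernels, images,
tensor products and duals are computed termwise. Thus $\mathcal C$ is an abelian
rigid symmetric monoidal category in which every short exact sequence splits. The
endomorphisms of its unit object form an algebraically closed field of
characteristic zero. Its morphism spaces are in general infinite dimensional.

A vertex operator algebra in $\mathcal C$ is a family of objects $V_n$, together
with morphisms for the vacuum, the conformal vector and the products
$V_i\otimes V_j\to V_{i+j-k-1}$, satisfying the usual identities. In each degree
these identities are finite sums. Admissible modules $M=\oplus_{n\ge0}M(n)$, with
$M(n)$ in $\mathcal C$, are defined in the same way. The subobjects $O^n(V)$ and
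$C_1(V)_n$ are the images of the evident morphisms. The sequences
$V^\infty_n=(V^N_n)_N$ form a vertex operator algebra $V^\infty$ in $\mathcal C$.

\begin{corollary}\label{limit}
The vertex operator algebra $V^\infty$ is of CFT type, has a nondegenerate
invariant form, and has the following properties.

(1) Every admissible $V^\infty$-module is isomorphic to $V^\infty\otimes X$ for a
graded object $X$, and every graded submodule is a direct summand. In this sense
$V^\infty$ is rational and holomorphic.

(2) $(V^\infty/C_1(V^\infty))_m\ne0$ for all $m\ge3$. So $V^\infty$ is not strongly
generated by finitely many weight spaces.
\end{corollary}

\begin{proof}
The first assertions hold termwise, and (2) follows from Theorem \ref{main}(3).
Write $V=V^\infty$. Since $K$ does not depend on $N$, Theorem \ref{main}(2) holds
for $V$. Let $M$ be an admissible module. In what follows, a statement about the
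modes of a subobject of $V$ refers to the corresponding action morphism.

By (\ref{zero}) and $\omega\in O^K(V)$,
\begin{equation}\label{raise}
L(0)M(n)\subset\sum_{m=1}^n o_{-m}(V_{\le K})M(n-m).
\end{equation}
Induction on $n$ shows that $\prod_{j=0}^n(L(0)-j)$ vanishes on $M(n)$. So $M(n)$
is a direct sum of eigenobjects of $L(0)$ with eigenvalues $0,\dots,n$. Let $X$
be the kernel of $L(0)$ on $M$. As there are no negative eigenvalues, all modes
$o_m(V)$ with $m>0$ vanish on $X$. By (\ref{zero}) and Theorem \ref{main}(2), so
do the modes $o(V_j)$ with $j>0$. The identity
\[
[L(-1),o_m(a)]=-(\wt a-1+m)\,o_{m-1}(a)
\]
then shows that all modes $o_m(V)$ with $m>0$ vanish on $L(-1)X$. By (\ref{zero})
again, $L(0)$ vanishes on $L(-1)X$. But $L(0)$ acts there as the identity, so
$L(-1)X=0$.

It follows that $X$ is vacuum-like, and the product $a\otimes x\mapsto a_{-1}x$
defines a module map $\phi:V\otimes X\to M$ (the proof in [LL, Section 4.7] uses
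only the module identities). By (\ref{raise}) and induction on $n$, the map $\phi$
is onto. Its kernel is a submodule, graded by degree and by $L(0)$, which meets
$V_0\otimes X$ trivially. On $V_j\otimes V_j$ the invariant form is given by
modes:
\[
(a,b)\vac=(-1)^j\sum_{i\ge0}\frac1{i!}\,o_j(L(1)^ia)\,b.
\]
Hence the part of the kernel in $V_j\otimes X$ pairs to zero with $V_j$, and it
vanishes by nondegeneracy. So $\phi$ is an isomorphism.

Applying this to a graded submodule of $M$, we see that the submodule equals
$V\otimes X'$ for a graded subobject $X'$ of $X$. A complement of $X'$ in $X$
gives a complementary submodule.
\end{proof}

\begin{remark}
The relation $\omega\in O^K(V^N)$ has bounded weight, but the number of its terms
grows with $N$. For this reason the limit is a relation in $\mathcal C$ and not a
finite sum of circle products, and $V^\infty$ is not a counterexample to the
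conjecture of [DLM1]. Theorem \ref{main} leaves open whether the weights of strong
generators can be bounded in terms of the weight of the relation (\ref{rel})
together with the number of its terms.
\end{remark}

\end{document}
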